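\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\FL}{\mathcal FL}
\newcommand{\su}{\overline s}
\newcommand{\sd}{\underline s}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The sharp order of smoothness for nonlinear operations on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{modulation spaces, Fourier Lebesgue spaces, operating functions}
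\subjclass[2020]{42B35, 47H30}

\begin{abstract}
We determine how smooth $F$ has to be for $f\mapsto F(f)$ to preserve the modulation space $M^{p,q}_s(\R^n)$. For all $1\le p,q\le\infty$ and $s>n-n/q$ we find an explicit number $\gamma$ such that H\"older regularity of any order above $\gamma$ is sufficient, and of no order below $\gamma$. We do the same for Fourier Lebesgue spaces. For large $s$ we also settle the borderline case in the Besov scale.
\end{abstract}

\maketitle

\section{Introduction}

A function $F$ with $F(0)=0$ is said to \emph{operate} on a function space $X$ if $F(f)\in X$ for every real-valued $f\in X$. Entire functions operate on any multiplication algebra, and the problem is to decide how far analyticity can be relaxed. For the Sobolev spaces $H^p_s(\R^n)$ with $s>n/p$, paradifferential calculus shows that smoothness is enough (Meyer \cite{Me}), and much is known about the number of derivatives required (see Bourdaud--Sickel \cite{BoS}).

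This paper concerns Feichtinger's modulation spaces $M^{p,q}_s(\R^n)$. They are multiplication algebras exactly when $s>n/q'$, or $q=1$ and $s=0$ (see \cite[Theorem 3.5]{RS}). For $M^{p,1}_0$, analyticity cannot be dispensed with (Bhimani--Ratnakumar \cite{BR}, Kobayashi--Sato \cite{KS1}). In the other direction, Kato, Sugimoto and Tomita proved the following.

\begin{theoremA}[{\cite[Theorems 1.1 and 1.2]{KST}}]
Let $4/3\le q\le\infty$ and $s>n/q'$. Every $F\in C^\infty(\R)$ with $F(0)=0$ operates on the Fourier Lebesgue space $\FL^q_s(\R^n)$. It also operates on $M^{p,q}_s(\R^n)$ if $p,q<\infty$ or $p=q=\infty$.
\end{theoremA}

There are other positive results for non-analytic $F$. Leblanc \cite{Le} treated the weighted Wiener algebra $\FL^1_s(\T)$, and Kobayashi--Sato \cite{KS2,KS3} continued this line for weighted Fourier algebras on the circle and for certain modulation spaces. Sugimoto--Tomita--Wang \cite{STW} studied $M^{p,2}_s$. Reich--Sickel \cite{RS} gave sufficient conditions on weighted modulation spaces in terms of the decay of $\widehat F$ or the regularity of $F$. They point out that a gap remains between their conditions and the necessary ones, even for $M^{2,2}_s$. In view of these works, the mere possibility of going below $q=4/3$ is not our point. Our aim is to find the exact order of smoothness, for all values of the parameters.

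For $\rho>0$ let $K$ be the integer with $K<\rho\le K+1$. We denote by $\mathcal C^\rho(\R^d)$ the class of $F\in C^K(\R^d)$ whose derivatives of order $K$ are locally H\"older continuous with exponent $\rho-K$. The sum of the global H\"older seminorms of these derivatives is written $[F]_\rho$. Put
\[
\su=\max\Big(s,\ s+\frac nq-\frac n2\Big),\qquad \sd=\min\Big(s,\ s+\frac nq-\frac n2\Big),
\]
and
\begin{equation}\label{gamma}
\gamma=\max\left\{\frac{\su}{\min(1,\sd)},\quad \frac{s+n/q}{\min(1,\sd)+n/p},\quad \frac{\su+n/p}{s+n/q}\right\}.
\end{equation}
If $s>n/q'$, then $\sd>0$ and $\gamma\ge1$. Our main result is the following.

\begin{theorem}\label{thm mod}
Let $1\le p,q\le\infty$, $s>n/q'$ and $X=M^{p,q}_s(\R^n)$.
\begin{enumerate}
\item Let $\rho>\gamma$, $F\in\mathcal C^\rho(\R^d)$ and $F(0)=0$. If the components of $f:\R^n\to\R^d$ belong to $X$, then $F(f)\in X$. Moreover,
\begin{equation}\label{main est}
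\|F(f)\|_X\lesssim\sum_{1\le|\alpha|<\rho}|\partial^\alpha F(0)|\,\|f\|_X^{|\alpha|}+[F]_\rho\|f\|_X^\rho .
\end{equation}
\item There is a function $F:\R\to\R$ with $F(0)=0$ which belongs to $\mathcal C^\rho(\R)$ for every $\rho<\gamma$ and does not operate on $X$.
\item We have
\[
\sup\big\{\|e^{i\lambda f}-1\|_X: f\text{ real-valued},\ \|f\|_X\le1\big\}=\lambda^{\gamma+o(1)}\qquad(\lambda\to\infty).
\]
\end{enumerate}
\end{theorem}

For $M^{2,2}_s=H^2_s$ we recover the classical value $\gamma=\max(1,s)$. For $M^{1,1}_s$, $M^{\infty,2}_s$ and $M^{\infty,1}_s$, the value of $\gamma$ is respectively
\[
\frac{s+n/2}{\min(1,s)},\qquad \frac{s+n/2}{\min(1,s)},\qquad \frac{s+n}{\min(1,s)}.
\]
When $n=1$ and $s\le1$, the first of these is the exponent $1+1/(2s)$, which goes back to Leblanc \cite{Le}. Note that $\gamma$ depends on $p$, although the local structure of $M^{p,q}_s$ does not. Taking $d=2$ in \eqref{main est}, we get $\||f|^af\|_X\lesssim\|f\|_X^{a+1}$ for complex-valued $f$ whenever $a+1>\gamma$.

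The same method gives the answer for Fourier Lebesgue spaces.

\begin{theorem}\label{thm fou}
Let $1<q\le\infty$, $s>n/q'$ and
\[
\tg=\max\Big\{\su,\ \frac{q'}2,\ \frac2{q'}\Big\}.
\]
Then (1)--(3) of Theorem \ref{thm mod} hold for $X=\FL^q_s(\R^n)$ with $\tg$ in place of $\gamma$. If $\tg>\max(1,\su)$, then (1) also holds for $\rho=\tg$. For $q=1$ and $s>0$, there is $F\in C^\infty(\R)$ with $F(0)=0$ which does not operate on $X$.
\end{theorem}

The exponents $q'/2$ and $2/q'$ are familiar from Rider's work \cite{Ri} on transformations of Fourier coefficients. The last assertion is of the classical type of Helson--Kahane--Katznelson--Rudin \cite{HKKR}; it is included to show that the range $q>1$ is complete.

When $s$ is large, we can say what happens at the critical order itself.

\begin{theorem}\label{thm end}
Let $1\le p,q,q_0\le\infty$ and $s>n/q'$. Assume one of the following:
\begin{itemize}
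\item[(i)] $X=M^{p,q}_s(\R^n)$, $\sd>1$, and $\tau=\su$ is strictly larger than the last two entries in \eqref{gamma};
\item[(ii)] $X=M^{\infty,q}_s(\R^n)$, $\sd>1$, and $\tau=s+n/q$;
\item[(iii)] $X=\FL^q_s(\R^n)$, and $\tau=\su>\max(q'/2,2/q')$.
\end{itemize}
Then every $F\in B^{\infty,q_0}_\tau(\R)$ with $F(0)=0$ operates on $X$ if and only if $q_0\le q$.
\end{theorem}

In each case $\tau$ is the critical order. For fixed $n,p,q$, either (i) or (ii) applies for all sufficiently large $s$.

\begin{remark}
Outside the cases covered by Theorems \ref{thm fou} and \ref{thm end}, we do not decide what happens at the critical order. Nor do we characterize the individual operating functions: sharpness is meant within the H\"older and Besov scales above.
\end{remark}

\begin{remark}
The preprint \cite{BS} asserts that, for $1\le q<2$ and a class of weights including $\jb\xi^s$, only real analytic functions operate on weighted modulation spaces. For the weights $\jb\xi^s$ with $s>n/q'$, this is incompatible with Theorem \ref{thm mod}, and already with Theorem A when $4/3\le q<2$.
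\end{remark}

The proof of Theorem A combines Meyer's telescoping series with a multiplier theorem of Hahn \cite{Ha}. We also use a telescoping series, but we form it from averaged Taylor polynomials of $F$. This device is close in spirit to the theories of controlled paths and regularity structures \cite{Gu,Hai}, and it uses exactly $\rho$ derivatives. Our multiplication estimate is a multilinear relative of Hahn's theorem. The counterexamples are built from chirps and Bessel expansions, in the tradition of \cite{HKKR,Ka}; the dependence on $p$ comes from placing different frequencies at different positions.

The paper is arranged as follows. Section \ref{sec2} fixes notation and relates our spaces to periodic functions. Section \ref{sec3} contains the multiplication estimate. Part (1) of Theorems \ref{thm mod} and \ref{thm fou} is proved in Section \ref{sec4}, and the remaining parts in Section \ref{sec5}. Theorem \ref{thm end} is proved in Section \ref{sec6}.

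\section{Preliminaries}\label{sec2}

\subsection{Basic notations}

Throughout, $1\le p,q\le\infty$ and $s>n/q'$, where $1/q+1/q'=1$. We set
\[
\sigma=s+n/q,
\]
so that $\sigma>n$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed parameters, and $\jb\xi=(1+|\xi|^2)^{1/2}$. On $\R^n$ we use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\|f\|_{\FL^q_s}=\|\jb\xi^s\widehat f\|_{L^q}$. The torus $\T^n=(\R/2\pi\Z)^n$ carries its normalized measure, and functions on it are also viewed as periodic functions on $\R^n$. The \emph{spectrum} of a function is the support of its Fourier transform. Norms of vector-valued functions are the sums of the norms of the components.

If $F=\sum_{\nu\ge0}F_\nu$ is an inhomogeneous Littlewood--Paley decomposition, the norm of $F$ in $B^{\infty,q}_\tau(\R)$ is the $\ell^q$-norm of $\{2^{\nu\tau}\|F_\nu\|_{L^\infty}\}_\nu$.

For $\Gamma=\Z^n$ or $\R^n$, let $\|a\|_{L^q_s(\Gamma)}=\|\jb\xi^sa\|_{L^q(\Gamma)}$. The H\"older and Young inequalities, with $\jb{\xi+\xi'}^s\lesssim\jb\xi^s+\jb{\xi'}^s$, give
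\begin{equation}\label{conv}
\|a\|_{L^1}\lesssim\|a\|_{L^q_s},\qquad \|a*b\|_{L^q_s}\lesssim\|a\|_{L^q_s}\|b\|_{L^q_s}.
\end{equation}

\subsection{Modulation spaces}

For a nonzero Schwartz function $g$, put
\[
V_gf(x,\xi)=\int e^{-it\cdot\xi}\,\overline{g(t-x)}f(t)\,dt,\qquad
\|f\|_{M^{p,q}_s}=\big\|\jb\xi^s\|V_gf(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi}.
\]
Different windows give equivalent norms. Since $s>n/q'$, the space $M^{p,q}_s$ is continuously embedded in the bounded continuous functions. We use the boundedness of the Gabor analysis and synthesis operators.

\begin{proposition}[{\cite[Theorems 12.2.3 and 12.2.4]{Gr}}]\label{gabor}
Let $g\in\mathcal S(\R^n)$ and $a>0$. With $\mu,k$ ranging over $\Z^n$, we have
\begin{gather*}
\big\|\jb k^s\|V_gf(a\mu,k)\|_{\ell^p_\mu}\big\|_{\ell^q_k}\lesssim\|f\|_{M^{p,q}_s},\\
\Big\|\sum_{\mu,k}c_{\mu,k}e^{ik\cdot x}g(x-a\mu)\Big\|_{M^{p,q}_s}\lesssim\big\|\jb k^s\|c_{\mu,k}\|_{\ell^p_\mu}\big\|_{\ell^q_k}.
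\end{gather*}
\end{proposition}

This allows us to replace $f$ by a \emph{family} $u=(u_\mu)_{\mu\in\Z^n}$ of continuous functions on $\T^n$. All operations on families are performed separately for each $\mu$. We define
\begin{equation}\label{Xs}
\|u\|_{X_s}=\big\|\jb k^s\|\widehat{u_\mu}(k)\|_{\ell^p_\mu}\big\|_{\ell^q_k},
\end{equation}
and $\|u\|_{X_0}$ in the same way without the weight.

\begin{lemma}\label{to torus}
There are bounded linear maps $\mathcal A:M^{p,q}_s\to X_s$ and $\mathcal B:X_s\to M^{p,q}_s$ such that $\mathcal A$ preserves real-valuedness and $F(f)=\mathcal B[F(\mathcal Af)]$ for all continuous $F$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{to torus}]
Take real $\chi,\widetilde\chi\in C_0^\infty((-\pi,\pi)^n)$ with $\sum_\mu\chi(x-\mu)=1$ and $\widetilde\chi=1$ on $\supp\chi$. Let $(\mathcal Af)_\mu$ be the periodization of $\widetilde\chi(x)f(x+\mu)$, and let $\mathcal Bu(x)=\sum_\mu\chi(x-\mu)u_\mu(x-\mu)$. Both maps are bounded by Proposition \ref{gabor} with $a=1$. The identity holds because $(\mathcal Af)_\mu(x-\mu)=f(x)$ on the support of $\chi(\cdot-\mu)$.
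\end{proof}

For the opposite direction, fix real functions $\eta\in C_0^\infty((-3\pi,3\pi)^n)$ and $\zeta\in C_0^\infty((-2\pi,2\pi)^n)$ such that $\eta=1$ on $[-2\pi,2\pi]^n$ and $\sum_{l\in\Z^n}\zeta(x-2\pi l)=1$.

\begin{lemma}\label{from torus}
For a real family $u\in X_s$, put $\mathcal Ru(x)=\sum_\mu\eta(x-6\pi\mu)u_\mu(x)$. Then $\|\mathcal Ru\|_{M^{p,q}_s}\lesssim\|u\|_{X_s}$, and $\|F(u)\|_{X_s}\lesssim\|F(\mathcal Ru)\|_{M^{p,q}_s}$ for all continuous $F$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{from torus}]
Since $\mathcal Ru=u_\mu$ on $6\pi\mu+[-2\pi,2\pi]^n$, we have $V_\zeta[F(\mathcal Ru)](6\pi\mu,k)=(2\pi)^n\widehat{F(u_\mu)}(k)$. Both estimates now follow from Proposition \ref{gabor} with $a=6\pi$.
\end{proof}

\subsection{Fourier Lebesgue spaces}

For a single continuous function $u$ on $\T^n$ and $L\ge1$, put
\[
\|u\|_{(L)}=L^{n/q'}\big\|\jb{k/L}^s\,\widehat u(k)\big\|_{\ell^q},\qquad \mathcal R_Lu(x)=\eta(x/L)\,u(x/L).
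\]

\begin{lemma}\label{dilate}
Uniformly in $L\ge1$, we have $\|\mathcal R_Lu\|_{\FL^q_s}\lesssim\|u\|_{(L)}$. If $g\in\FL^q_s$ and $g(x)=u(x/L)$ on $[-2\pi L,2\pi L]^n$, then $\|u\|_{(L)}\lesssim\|g\|_{\FL^q_s}$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{dilate}]
We have
\[
\widehat{\mathcal R_Lu}(\xi)=L^n\sum_k\widehat u(k)\,\widehat\eta(L\xi-k),\qquad
\widehat u(k)=(2\pi)^{-2n}\int\widehat g(\xi)\,\widehat\zeta(k-L\xi)\,d\xi .
\]
The ratio of $\jb\xi$ and $\jb{k/L}$, in either order, is $O(\jb{L\xi-k})$. The kernel $\jb{L\xi-k}^{-n-1}$ has sum $O(1)$ in $k$ and integral $O(L^{-n})$ in $\xi$. Schur's test gives both estimates.
\end{proof}

\section{Multiplication estimates}\label{sec3}

We treat two settings at the same time.
\begin{itemize}
\item[(P)] $u$ is a family of periodic functions, $\Gamma=\Z^n$, and $u^*(\xi)=\|\widehat{u_\mu}(\xi)\|_{\ell^p_\mu}$. The spectrum of $u$ is the union of the spectra of the $u_\mu$.
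\item[(E)] $u$ is a function on $\R^n$, $\Gamma=\R^n$, and $u^*(\xi)=|\widehat u(\xi)|$.
\end{itemize}
In both, we write $\|u\|_{X_s}=\|u^*\|_{L^q_s(\Gamma)}$ and $\|u\|_{X_0}=\|u^*\|_{L^q(\Gamma)}$. This agrees with \eqref{Xs} in (P), and $X_s=\FL^q_s$ in (E). By \eqref{conv}, $X_s$ is a multiplication algebra, and convergence in $X_s$ implies uniform convergence.

Fix $\rho>1$. In (P) we define exponents by
\[
z=\min\Big(\frac1q,\frac12,\frac\rho p\Big),\quad \frac1v=1-z,\quad \frac1r=\max\Big(\frac1p,z\Big),\quad
w=\max\Big(\frac1q,\frac12,\frac1{\rho r},1-\frac1{\rho v}\Big).
\]
In (E) we always assume $\rho\ge\max(q'/2,2/q')$, and we define
\[
z=\min\Big(\frac1q,\frac12\Big),\quad \frac1v=1-z,\quad w=1-\frac1{\rho v}.
\]
The assumption on $\rho$ says precisely that $w\ge\max(1/q,1/2)$. In both settings, put
\[
\kappa=\sigma-nz,\qquad\theta=\sigma-nw .
\]
For $1\le t\le\infty$, let
\[
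\|u\|_{Y(t)}=\big\|\|u_\mu\|_{L^{tv}(\T^n)}\big\|_{\ell^{tr}_\mu}\ \text{ in (P)},\qquad \|u\|_{Y(t)}=\|u\|_{L^{tv}(\R^n)}\ \text{ in (E)}.
\]
These norms are translation invariant and satisfy H\"older's inequality with respect to $t$.

The first lemma is the only place where the values of $\gamma$ and $\tg$ enter the positive results.

\begin{lemma}\label{exponents}
Assume $\rho>\gamma$ in (P), and $\rho>\su$ in (E). Then $\kappa<\rho\min(1,\theta)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{exponents}]
Consider (P). We have $\kappa=\max(\su,\sigma-n\rho/p)$, so the first two entries of \eqref{gamma} give $\kappa<\rho\min(1,\sd)$. Writing $x_+=\max(x,0)$, we get from the definition of $w$ that
\begin{equation}\label{rho theta}
\rho\theta=\min\Big\{\rho\sd,\quad \kappa+(\rho-1)\sigma-n\Big(\frac1p-z\Big)_+,\quad \kappa+(\rho-1)(\sigma-n)\Big\}.
\end{equation}
The first and third numbers exceed $\kappa$, and so does the second if $z\ge1/p$. If $z<1/p$, then $z=\min(1/q,1/2)$, and
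\[
(\rho-1)\sigma-n(1/p-z)=\rho\sigma-\su-n/p>0
\]
by the third entry of \eqref{gamma}.

In (E) we have $\kappa=\su<\rho$, and $\rho\theta$ equals the third number in \eqref{rho theta}.
\end{proof}

For $j\ge0$, let $S_ju$ be obtained by restricting $\widehat u$ to the open cube $(-2^j,2^j)^n$. Note that $S_j$ preserves real-valuedness.

\begin{lemma}\label{bernstein}
If the spectrum of $u$ lies in a cube of side $N\ge1$, then
\begin{equation}\label{bern}
\|u\|_{X_0}\lesssim N^{\kappa-s}\|u\|_{Y(1)},\qquad \|u\|_{Y(\rho)}\lesssim N^{s-\theta}\|u\|_{X_0}.
\end{equation}
If $0<\vartheta\le1$ and $\vartheta<\theta$, then for every $u\in X_s$ and $y\in\R^n$,
\begin{equation}\label{modulus}
\|S_ju-u(\cdot-y)\|_{Y(\rho)}\lesssim(1+2^j|y|)\,2^{-j\vartheta}\|u\|_{X_s}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{bernstein}]
We claim that
\begin{equation}\label{HY}
\|u^*\|_{L^{1/z}(\Gamma)}\lesssim\|u\|_{Y(1)},\qquad\|u\|_{Y(\rho)}\lesssim\|u^*\|_{L^{1/w}(\Gamma)}.
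\end{equation}
In (E) these are the Hausdorff--Young inequality.

In (P) we have $r\le p$ and $r\le1/z$. Hence the Minkowski and Hausdorff--Young inequalities give
\[
\big\|\|\widehat{u_\mu}(k)\|_{\ell^p_\mu}\big\|_{\ell^{1/z}_k}\le\big\|\|\widehat{u_\mu}(k)\|_{\ell^{1/z}_k}\big\|_{\ell^r_\mu}\le\|u\|_{Y(1)}.
\]
Next, $\|u_\mu\|_{L^{\rho v}}\le\|\widehat{u_\mu}\|_{\ell^{1/w}}$, since $w\ge\max(1/2,1-1/(\rho v))$. We also have $\rho r\ge1/w$ and $\rho r\ge p$. Therefore
\[
\|u\|_{Y(\rho)}\le\big\|\|\widehat{u_\mu}(k)\|_{\ell^{1/w}_k}\big\|_{\ell^{\rho r}_\mu}\le\big\|\|\widehat{u_\mu}(k)\|_{\ell^p_\mu}\big\|_{\ell^{1/w}_k}.
\]
This proves \eqref{HY}.

Since $z\le1/q\le w$, \eqref{bern} follows from \eqref{HY} by H\"older's inequality on the cube. The Fourier multiplier of $u\mapsto S_ju-u(\cdot-y)$ is bounded in modulus by a constant times
\[
(1+2^j|y|)\min(1,2^{-j}|\xi|)\le(1+2^j|y|)\,2^{-j\vartheta}\jb\xi^\vartheta .
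\]
Moreover $\|\jb\xi^\vartheta u^*\|_{L^{1/w}}\lesssim\|u\|_{X_s}$, because $s-\vartheta>n(w-1/q)$. Thus \eqref{modulus} also follows from \eqref{HY}.
\end{proof}

\begin{proposition}\label{product}
Let $j\ge0$ and $0\le l\le\rho$ be integers. Let $m$ be bounded, with spectrum in $\{|\xi|\le C2^j\}$, and let $h_1,\dots,h_l\in X_s$ have spectra in $\{|\xi|\ge2^j\}$. Then
\[
\|m\,h_1\cdots h_l\|_{X_s}\lesssim2^{j(\kappa-l\theta)}\|m\|_{Y(\rho/(\rho-l))}\prod_{\ell=1}^l\|h_\ell\|_{X_s}.
\]
When $l=0$, the same bound holds for $2^{js}\|m\|_{X_0}$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{product}]
The case $l=0$ is the first inequality in \eqref{bern}. Let $l\ge1$ and $N=2^j$. For $\nu\in\Z^n$, let $h_{\ell,\nu}$ be the part of $h_\ell$ with frequencies in $N\nu+[0,N)^n$, and put $a_\ell(\nu)=\|h_{\ell,\nu}\|_{X_0}$. Since $\jb\xi\sim N\jb\nu$ on the spectrum of $h_{\ell,\nu}$, we have
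\[
\|a_\ell\|_{L^q_s(\Z^n)}\lesssim N^{-s}\|h_\ell\|_{X_s}.
\]
Write
\[
m\,h_1\cdots h_l=\sum_\nu g_\nu,\qquad g_\nu=\sum_{\nu_1+\dots+\nu_l=\nu}m\,h_{1,\nu_1}\cdots h_{l,\nu_l}.
\]
These series converge absolutely and uniformly by \eqref{conv}. Every term of $g_\nu$ has its spectrum within distance $O(N)$ of $N\nu$. We apply the first inequality of \eqref{bern} to each term, then H\"older's inequality with $1=(\rho-l)/\rho+l/\rho$, and then the second inequality of \eqref{bern} to each $h_{\ell,\nu_\ell}$. This gives
\[
\|g_\nu\|_{X_0}\lesssim N^{\kappa-s}N^{l(s-\theta)}\|m\|_{Y(\rho/(\rho-l))}\,(a_1*\dots*a_l)(\nu).
\]
The spectra of the $g_\nu$ have bounded overlap, so
\[
\|m\,h_1\cdots h_l\|_{X_s}\lesssim N^s\big\|\jb\nu^s\|g_\nu\|_{X_0}\big\|_{\ell^q_\nu}.
\]
An application of \eqref{conv} on $\Z^n$ completes the proof.
\end{proof}

\section{Proof of part (1) of Theorems \ref{thm mod} and \ref{thm fou}}\label{sec4}

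Since $f$ is bounded, we may multiply $F$ by a cutoff function and assume $[F]_\rho<\infty$. By Lemma \ref{to torus}, both theorems reduce to the following statement.

\begin{proposition}\label{upper}
Let $\rho$ be as in Lemma \ref{exponents}, and suppose $[F]_\rho<\infty$ and $F(0)=0$. In both settings (P) and (E), if $u\in X_s$ is $\R^d$-valued, then $F(u)\in X_s$, and \eqref{main est} holds with $u$ and $X_s$ in place of $f$ and $X$.
\end{proposition}

We first decompose $F(u)$. Let $K<\rho\le K+1$, and let $T_aF$ be the Taylor polynomial of $F$ of degree $K$ at $a\in\R^d$. Taylor's formula gives
\begin{equation}\label{taylor}
|\partial^\alpha T_aF(b)-\partial^\alpha F(b)|\lesssim[F]_\rho|b-a|^{\rho-|\alpha|}\qquad(|\alpha|\le K).
\end{equation}
Choose $\Phi\in\mathcal S(\R^n)$ with compact spectrum and $\int\Phi=1$, and set $\Phi_j=2^{jn}\Phi(2^j\cdot)$. Define
\[
P_{-1}(x)=T_0F(u(x)),\qquad P_j(x)=\int_{\R^n}\Phi_j(y)\,\big(T_{u(x-y)}F\big)(u(x))\,dy\quad(j\ge0).
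\]
By \eqref{taylor} and the uniform continuity of $u$, we have $P_j\to F(u)$ uniformly.

Put $h_j=u-S_ju$. Expanding the polynomials around the point $S_ju(x)$, we obtain the exact identity
\begin{equation}\label{decomp}
P_j-P_{j-1}=\sum_{|\alpha|\le K}\frac1{\alpha!}\,m_{j,\alpha}\,h_j^\alpha\qquad(j\ge0),
\end{equation}
where
\begin{align*}
m_{j,\alpha}(x)&=\int(\Phi_j-\Phi_{j-1})(y)\,\big(\partial^\alpha T_{u(x-y)}F\big)(S_ju(x))\,dy\qquad(j\ge1),\\
m_{0,\alpha}(x)&=\int\Phi(y)\,\big(\partial^\alpha T_{u(x-y)}F-\partial^\alpha T_0F\big)(S_0u(x))\,dy .
\end{align*}

\begin{lemma}\label{pieces}
The function $m_{j,\alpha}$ has spectrum in $\{|\xi|\le C2^j\}$. If $0<\vartheta\le1$ and $\vartheta<\theta$, then
\begin{equation}\label{piece}
\|m_{j,\alpha}h_j^\alpha\|_{X_s}\lesssim[F]_\rho\|u\|_{X_s}^\rho\,2^{j(\kappa-\rho\vartheta)}\,2^{-j|\alpha|(\theta-\vartheta)}.
\end{equation}
For $\alpha=0$, the same bound holds for $2^{js}\|m_{j,0}\|_{X_0}$.
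\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{pieces}]
We can write $\partial^\alpha T_aF(b)=\sum_{|\beta|\le K}c_\beta(a)b^\beta$ with continuous coefficients $c_\beta$. For $j\ge1$ this gives
\[
m_{j,\alpha}=\sum_\beta\big((\Phi_j-\Phi_{j-1})*c_\beta(u)\big)\,(S_ju)^\beta ,
\]
and there is a similar formula for $j=0$. Thus $m_{j,\alpha}$ is bounded and has the stated spectrum.

Let $l=|\alpha|$ and $j\ge1$. Since $\Phi_j-\Phi_{j-1}$ has integral zero, we may subtract $\partial^\alpha F(S_ju(x))$ inside the integral defining $m_{j,\alpha}$. By \eqref{taylor},
\[
|m_{j,\alpha}(x)|\lesssim[F]_\rho\int|\Phi_j-\Phi_{j-1}|(y)\,|S_ju(x)-u(x-y)|^{\rho-l}\,dy .
\]
Minkowski's inequality and \eqref{modulus} now yield
\begin{align*}
\|m_{j,\alpha}\|_{Y(\rho/(\rho-l))}&\lesssim[F]_\rho\int|\Phi_j-\Phi_{j-1}|(y)\,\|S_ju-u(\cdot-y)\|_{Y(\rho)}^{\rho-l}\,dy\\
&\lesssim[F]_\rho\big(2^{-j\vartheta}\|u\|_{X_s}\big)^{\rho-l}.
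\end{align*}
For $j=0$, the pointwise bound has $|\Phi|$ as its kernel and contains the extra term $[F]_\rho|S_0u(x)|^{\rho-l}$. Since $\|S_0u\|_{Y(\rho)}\lesssim\|u\|_{X_s}$ by \eqref{bern}, the same norm estimate holds.

Finally, $\|h_j\|_{X_s}\le\|u\|_{X_s}$, so Proposition \ref{product} gives \eqref{piece}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{upper}]
By Lemma \ref{exponents}, we can choose $\vartheta$ with $\kappa/\rho<\vartheta<\min(1,\theta)$. Then \eqref{decomp} and \eqref{piece} give
\[
\sum_{j\ge0}\|P_j-P_{j-1}\|_{X_s}\lesssim[F]_\rho\|u\|_{X_s}^\rho .
\]
Since $F(0)=0$ and $X_s$ is an algebra, $\|P_{-1}\|_{X_s}$ is bounded by the first sum in \eqref{main est}. Hence $P_j$ converges in $X_s$, and its limit is $F(u)$.
\end{proof}

\section{Proof of the remaining parts of Theorems \ref{thm mod} and \ref{thm fou}}\label{sec5}

Let $G(\lambda)$ be the supremum of $\|e^{iu}-1\|_{X_s}$ over real families $u$ with $\|u\|_{X_s}\le\lambda$ that have only finitely many nonzero members. Let $\widetilde G(\lambda)$ be the supremum of $\|e^{iu}-1\|_{(L)}$ over $L\ge1$ and real functions $u$ on $\T^n$ with $\|u\|_{(L)}\le\lambda$. We put $\tg=\infty$ when $q=1$.

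\begin{proposition}\label{lower}
We have
\[
\liminf_{\lambda\to\infty}\frac{\log G(\lambda)}{\log\lambda}\ge\gamma,\qquad\liminf_{\lambda\to\infty}\frac{\log\widetilde G(\lambda)}{\log\lambda}\ge\tg .
\]
\end{proposition}

Below, $\phi_1,\phi_2,\dots$ are independent random variables, uniformly distributed on $[0,2\pi]$. The Bessel functions $J_l$ satisfy
\begin{equation}\label{bessel}
\E\big[e^{it\sin(\omega+\phi_1)}e^{-il\phi_1}\big]=J_l(t)e^{il\omega}\qquad(t,\omega\in\R).
\end{equation}

\begin{lemma}\label{sparse}
For $\xi_1,\dots,\xi_M\in\Z^n$, not necessarily distinct, let
\begin{equation}\label{U}
U(x)=M^{-1/2}\sum_{\ell=1}^M\sin(\xi_\ell\cdot x+\phi_\ell).
\end{equation}
If $k=\sum_{\ell\in I}\xi_\ell$ for a set $I$ of $m$ indices, then $\E\big|\widehat{e^{iU}}(k)\big|\ge\frac34\,4^{-m}M^{-m/2}$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{sparse}]
Put $t=M^{-1/2}$. By \eqref{bessel} and independence,
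\[
\E\Big[e^{iU(x)}\prod_{\ell\in I}e^{-i\phi_\ell}\Big]=J_1(t)^mJ_0(t)^{M-m}e^{ik\cdot x}.
\]
Take the $k$-th Fourier coefficient. Since $0<t\le1$, we have $J_1(t)\ge t/4$ and $J_0(t)^{M-m}\ge(1-t^2/4)^M\ge3/4$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{lower}]
Fix an even integer $m\ge2$, and let $N=b^m$ with $b$ a large integer. Constants may depend on $m$ but not on $b$. Put
\[
Q=\{0,\dots,N-1\}^n,\qquad D=\{0,\dots,b-1\}^n,\qquad k_0=(N,0,\dots,0).
\]
Each $k\in Q$ has an expansion $k=\sum_{\ell=1}^mb^{\ell-1}\delta_\ell(k)$ with digits $\delta_\ell(k)\in D$.

We say that $(A,A')$ is \emph{attained} if for all large $b$ there is a finite real family with $\|u\|_{X_s}\lesssim N^A$ and $\|e^{iu}-1\|_{X_s}\gtrsim N^{A'}$. Since $G$ is nondecreasing and consecutive values of $N$ have ratio tending to $1$, the first lower limit is then at least $A'/A$.

Write $c_\mu(k)=\widehat{e^{iu_\mu}}(k)$. For a random family, Minkowski's inequality shows that some choice of the phases satisfies
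\begin{equation}\label{jensen}
\|e^{iu}-1\|_{X_s}\ge\big\|\jb k^s\|\E|c_\mu(k)|\|_{\ell^p_\mu}\big\|_{\ell^q(k\ne0)} .
\end{equation}
All upper bounds for $\|u\|_{X_s}$ below hold for every choice of the phases. We shall use that the $\ell^q$-norm of $\jb k^s$ over $Q\setminus\{0\}$ is comparable to $N^\sigma$.

\medskip
\noindent{\bf Step 1: smooth phases.}

(a) Let $\psi:\T^n\to\R^n$ be smooth, with $\psi(x)=x$ on a subset of $(-\pi,\pi)^n$ of normalized measure $3/4$. For $u_\mu=\mu\cdot\psi$ we have $|c_\mu(\mu)|\ge1/2$. The family indexed by $\mu\in Q$ attains $(1+n/p,\ \sigma)$. The single function with $\mu=k_0$ attains $(1,\ s)$.

(b) Take a nonzero $\chi\in C_0^\infty(\{1<|x|<2\})$ with $0\le\chi\le1$, and regard $g_N=\chi e^{iN|x|^2}$ as a function on $\T^n$. The Fourier transform of $e^{iN|x|^2}$ on $\R^n$ has constant modulus $CN^{-n/2}$. Together with integration by parts, this gives, for every $R>0$,
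\begin{equation}\label{chirp}
|\widehat{g_N}(k)|\lesssim N^{-n/2}\quad(k\in\Z^n),\qquad |\widehat{g_N}(k)|\lesssim(N+|k|)^{-R}\quad(k\notin\Omega_N),
\end{equation}
where $\Omega_N=\{k:N\le|k|\le5N\}$.

Let $\psi_0$ be a real smooth periodic function equal to $|x|^2$ on $\supp\chi$. Take the single function $u=N\psi_0$, and let $c(k)=\widehat{e^{iu}}(k)$. Parseval's identity gives $\sum_kc(k)\overline{\widehat{g_N}(k)}=\int_{\T^n}\chi>0$. Since $|c(k)|\le1$, \eqref{chirp} implies $\sum_{\Omega_N}|c(k)|\gtrsim N^{n/2}$ for large $N$. By H\"older's inequality,
\begin{equation}\label{flat}
\big\|\jb k^sc(k)\big\|_{\ell^q(\Omega_N)}\gtrsim N^{\sigma-n/2}.
\end{equation}
Thus $(1,\ \sigma-n/2)$ is attained.

\medskip
\noindent{\bf Step 2: two chirps.}

(c) For $\mu\in Q\cup\{k_0\}$, let
\[
u_\mu(x)=\chi(x)\big\{\sin(N|x|^2+\phi_1)+\sin(\mu\cdot x-N|x|^2+\phi_2)\big\}.
\]
By \eqref{chirp}, $|\widehat{u_\mu}(k)|\lesssim N^{-n/2}\jb{k/N}^{-R}$ for every $R$. By \eqref{bessel},
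\[
\E\big[e^{iu_\mu(x)}e^{-i\phi_1-i\phi_2}\big]=J_1(\chi(x))^2e^{i\mu\cdot x},
\]
so $\E|c_\mu(\mu)|\gtrsim1$. The family indexed by $Q$ attains $(\sigma-n/2+n/p,\ \sigma)$. The single function with $\mu=k_0$ attains $(\sigma-n/2,\ s)$.

\medskip
\noindent{\bf Step 3: sparse trigonometric polynomials.}

In this step $\mu\in Q$, and $u_\mu$ has the form \eqref{U}. Observe that for fixed $\xi\in\Z^n$ with $|\xi|\lesssim N$ and a fixed sign,
\begin{equation}\label{shift}
\big\|\big(\sin((\xi\pm\mu)\cdot x+\phi)\big)_{\mu\in Q}\big\|_{X_s}\lesssim N^\sigma .
\end{equation}
Indeed, each frequency occurs in at most two members, and all frequencies are $O(N)$.

(d) Use the two frequencies $\mu$ and $k_0-\mu$. Lemma \ref{sparse} gives $\E|c_\mu(k_0)|\gtrsim1$ for every $\mu\in Q$. With \eqref{shift}, we see that $(\sigma,\ s+n/p)$ is attained.

(e) Use the $m$ frequencies $b^{\ell-1}\delta_\ell(\mu)$, $1\le\ell\le m$. Lemma \ref{sparse} gives $\E|c_\mu(\mu)|\gtrsim1$. The spectrum of the whole family has at most $2mb^n$ points, so $\|u\|_{X_s}\lesssim N^{s+n/p}b^{n/q}$. Hence $(s+n/p+n/m,\ \sigma)$ is attained.

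(f) Use the $M=mb^n$ frequencies
\[
b^{\ell-1}\delta+(-1)^\ell\mu,\qquad1\le\ell\le m,\quad\delta\in D .
\]
Since $m$ is even, every $k\in Q$ is the sum of the $m$ frequencies with indices $(\ell,\delta_\ell(k))$. Lemma \ref{sparse} gives
\[
\E|c_\mu(k)|\gtrsim M^{-m/2}\sim N^{-n/2}\qquad(\mu,k\in Q).
\]
By \eqref{shift} and the triangle inequality, $\|u\|_{X_s}\lesssim M^{1/2}N^\sigma$. Hence $(\sigma+n/(2m),\ \sigma-n/2+n/p)$ is attained. The single function with $\mu=0$ has norm $O(M^{1/2}N^s)$, and it attains $(s+n/(2m),\ \sigma-n/2)$.

\medskip
\noindent{\bf Step 4: conclusion.}

Letting $m\to\infty$, we find that the first lower limit is at least each of the numbers
\begin{gather*}
s,\qquad\sigma-\frac n2,\qquad\frac s{\sigma-n/2},\qquad\frac{\sigma-n/2}s;\\
\frac\sigma{1+n/p},\qquad\frac\sigma{s+n/p},\qquad\frac\sigma{\sigma-n/2+n/p};\\
\frac{s+n/p}\sigma,\qquad\frac{\sigma-n/2+n/p}\sigma .
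\end{gather*}
Since $\{\su,\sd\}=\{s,\sigma-n/2\}$, the maxima of these three rows are the three entries of \eqref{gamma}.

For $\widetilde G$ we use only the single functions, and the analogue of \eqref{jensen} for $\|\cdot\|_{(L)}$. With $L=1$, examples (a) and (b) give the lower bound $\su$. With $L=N$, the single functions in (c) and (f) satisfy respectively
\begin{align*}
\|u\|_{(N)}&\lesssim N^{n/2},&\|e^{iu}-1\|_{(N)}&\gtrsim N^{n/q'};\\
\|u\|_{(N)}&\lesssim N^{n/q'+n/(2m)},&\|e^{iu}-1\|_{(N)}&\gtrsim N^{n/2}.
\end{align*}
Letting $m\to\infty$ gives the lower bounds $2/q'$ and $q'/2$, the latter being $\infty$ if $q=1$.
\end{proof}

\begin{proof}[\bf Proof of the remaining parts of Theorems \ref{thm mod} and \ref{thm fou}]
The upper bound in (3) follows by applying \eqref{main est} to $F(t)=e^{it}-1$ and $\lambda f$. The lower bound follows from Proposition \ref{lower} and Lemmas \ref{from torus} and \ref{dilate}.

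We prove (2) for $X=M^{p,q}_s$. Choose positive numbers $\rho_\nu\uparrow\gamma$. By Proposition \ref{lower}, there are $\lambda_\nu\to\infty$ and finite real families $u^{(\nu)}$ such that
\[
\|u^{(\nu)}\|_{X_s}\le2^{-\nu},\qquad\|e^{i\lambda_\nu u^{(\nu)}}-1\|_{X_s}\ge\lambda_\nu^{\rho_\nu}.
\]
Relabelling the members of a family does not change its norm. We may therefore place these families on disjoint sets of indices $\mu$. Put $f=\mathcal R(\sum_\nu u^{(\nu)})$. By Lemma \ref{from torus}, $f\in X$ and
\begin{equation}\label{fixed f}
\|e^{i\lambda_\nu f}-1\|_X\gtrsim\lambda_\nu^{\rho_\nu}.
\end{equation}

Let $\mathcal E$ be the Fr\'echet space of all $F:\R\to\mathbb C$ with $F(0)=0$ and $\|F\|_{L^\infty}+[F]_\rho<\infty$ for every $\rho<\gamma$. Suppose that $F(f)\in X$ for every $F\in\mathcal E$. The linear map $F\mapsto F(f)$ has closed graph, because convergence in either space implies pointwise convergence. It is therefore bounded by finitely many seminorms of $\mathcal E$. Testing on $F(t)=e^{i\lambda t}-1$, we obtain $\|e^{i\lambda f}-1\|_X\lesssim\lambda^\rho$ for some $\rho<\gamma$ and all $\lambda\ge1$. This contradicts \eqref{fixed f}. Hence some $F\in\mathcal E$ fails to operate, and so does its real or imaginary part.

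For $X=\FL^q_s$, including $q=1$, take $\rho_\nu\uparrow\tg$. Choose single functions $u^{(\nu)}$ and numbers $L_\nu$ satisfying the same two inequalities in the norm $\|\cdot\|_{(L_\nu)}$. Put
\[
f=\sum_\nu(\mathcal R_{L_\nu}u^{(\nu)})(\cdot-x_\nu),
\]
where the cubes $x_\nu+[-3\pi L_\nu,3\pi L_\nu]^n$ are disjoint. Lemma \ref{dilate} and translation invariance give $f\in X$ and \eqref{fixed f}. The closed graph argument then applies with $\tg$ in place of $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm end}}\label{sec6}

We work in the setting (P) in cases (i) and (ii), and in (E) in case (iii). In all cases $\tau>1$. We first check that, for a sufficiently small $\varepsilon>0$, the exponents of Section \ref{sec3} satisfy
\begin{equation}\label{stable}
\kappa=\tau\quad\text{and}\quad\theta\ge1+\varepsilon\qquad\text{whenever }|\rho-\tau|\le\varepsilon .
\end{equation}
In case (i), the inequality $\sigma<\tau(1+n/p)$ means $\min(1/q,1/2)<\tau/p$. Hence $z=\min(1/q,1/2)$ and $\kappa=\su$ for $\rho$ near $\tau$. In case (ii) we have $z=0$ and $\kappa=\sigma$. In case (iii), every $\rho$ near $\tau$ is allowed in (E), and $\kappa=\su$.

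At $\rho=\tau$, each relevant number in \eqref{rho theta} exceeds $\kappa=\tau$. For the first this is $\sd>1$. For the second it follows as in Lemma \ref{exponents}, using $\tau\sigma>\su+n/p$ in case (i) and $1/p=0$ in case (ii). For the third it follows from $\sigma>n$. Thus $\theta>1$ at $\rho=\tau$, and \eqref{stable} follows by continuity. We may also assume that $[\tau-\varepsilon,\tau+\varepsilon]$ contains no integer other than possibly $\tau$.

\medskip
\noindent{\bf Step 1: sufficiency.}
It is enough to take $q_0=q$ and, by Lemma \ref{to torus}, to show that $F(u)\in X_s$ for real $u\in X_s$. Constants in this step may depend on $\|u\|_{X_s}$.

Let $F=\sum_\nu F_\nu$ be the Littlewood--Paley decomposition, and put $a_\nu=2^{\nu\tau}\|F_\nu\|_{L^\infty}$. Then $\{a_\nu\}\in\ell^q$, and Bernstein's inequality gives $[F_\nu]_\rho\lesssim2^{\nu(\rho-\tau)}a_\nu$. For fixed $\nu$, let $P_j^\pm$ be the functions $P_j$ of Section \ref{sec4}, formed with $F_\nu$ and $\rho=\tau\pm\varepsilon$. We have
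\[
F_\nu(u)-F_\nu(0)=\big(P^-_{-1}-F_\nu(0)\big)+\sum_{j=0}^\nu(P_j^--P_{j-1}^-)+(P_\nu^+-P_\nu^-)+\sum_{j>\nu}(P_j^+-P_{j-1}^+).
\]
The first term has norm $O(2^{-\varepsilon\nu}a_\nu)$ in $X_s$, by the algebra property. To the two sums we apply \eqref{decomp} and Lemma \ref{pieces} with $\vartheta=1$. By \eqref{stable}, the $j$-th summand is a finite sum of terms $m\,h_j^l$, where $m$ has spectrum in $\{|\xi|\le C2^j\}$ and
\begin{equation}\label{end pieces}
\begin{aligned}
2^{js}\|m\|_{X_0}&\lesssim a_\nu2^{-\varepsilon|j-\nu|}&&\text{if }l=0,\\
\|m\,h_j^l\|_{X_s}&\lesssim a_\nu2^{-\varepsilon|j-\nu|}2^{-\varepsilon j}&&\text{if }l\ge1 .
\end{aligned}
\end{equation}

The term $P_\nu^+-P_\nu^-$ vanishes unless $\tau$ is an integer. In that case it equals
\[
\frac1{\tau!}\int\Phi_\nu(y)F_\nu^{(\tau)}(u(x-y))\big(h_\nu(x)+S_\nu u(x)-u(x-y)\big)^\tau dy=\sum_{l=0}^\tau m_l(x)h_\nu(x)^l .
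\]
Here $m_l$ has spectrum in $\{|\xi|\le C2^\nu\}$, and
\[
|m_l(x)|\lesssim a_\nu\int|\Phi_\nu(y)|\,|S_\nu u(x)-u(x-y)|^{\tau-l}\,dy .
\]
By \eqref{modulus} and Proposition \ref{product} with $\rho=\tau$, these terms satisfy \eqref{end pieces} with $j=\nu$.

Now sum over $\nu$. The first terms and the terms with $l\ge1$ form absolutely convergent series in $X_s$. The terms with $l=0$ form an absolutely and uniformly convergent series, since $\|m\|_{L^\infty}\lesssim2^{jn/q'}\|m\|_{X_0}$ and $s>n/q'$. Group them by $j$ as $\sum_jg_j$. Then $g_j$ has spectrum in $\{|\xi|\le C2^j\}$, and $\beta_j=2^{js}\|g_j\|_{X_0}$ belongs to $\ell^q$ by \eqref{end pieces} and Young's inequality.

The part of $\sum_jg_j$ with frequencies $\jb\xi\sim2^k$ has $X_s$-norm at most a constant times $\sum_{j\ge k-C}2^{(k-j)s}\beta_j$. This sequence in $k$ belongs to $\ell^q$, because $s>0$. Hence $F(u)=\sum_\nu(F_\nu(u)-F_\nu(0))$ belongs to $X_s$.

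\medskip
\noindent{\bf Step 2: necessity.}
We use the periodic norm \eqref{Xs}, with a single member in case (iii). There is a fixed real family $u\in X_s$ such that, for all large integers $N$,
\begin{equation}\label{end lower}
\big\|\jb k^s\|\widehat{e^{iNu_\mu}}(k)\|_{\ell^p_\mu}\big\|_{\ell^q(\Omega_N)}\gtrsim N^\tau .
\end{equation}
In cases (i) and (iii) with $q\le2$, take the single function $\psi_0$ and use \eqref{flat}. In the same cases with $q>2$, take the first component of the function $\psi$ in example (a). In case (ii), take $u_\mu=\xi_\mu\cdot\psi$, where $\xi_\mu$ runs through the rational points of $\{|\xi|\le5\}$. This family lies in $X_s$ because $p=\infty$, and every $k\in\Omega_N$ equals $N\xi_\mu$ for some $\mu$.

Suppose that every $F\in B^{\infty,q_0}_\tau$ with $F(0)=0$ operates on $X$. Apply the closed graph theorem with $f=\mathcal Ru$, or with $f=\mathcal R_1u$ in case (iii). By Lemmas \ref{from torus} and \ref{dilate}, we obtain $\|F(u)\|_{X_s}\lesssim\|F\|_{B^{\infty,q_0}_\tau}$.

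Let $\{a_\nu\}$ be a finitely supported sequence, supported on large $\nu$, and take
\[
F(t)=\sum_\nu\pm a_\nu8^{-\nu\tau}\big(e^{i8^\nu t}-1\big)
\]
with independent random signs. Then $\|F\|_{B^{\infty,q_0}_\tau}\lesssim\|a\|_{\ell^{q_0}}$. For any complex numbers $z_\nu$ we have $\E|\sum_\nu\pm z_\nu|\ge\max_\nu|z_\nu|$, and the sets $\Omega_{8^\nu}$ are disjoint. Minkowski's inequality and \eqref{end lower} therefore give $\E\|F(u)\|_{X_s}\gtrsim\|a\|_{\ell^q}$. Thus $\|a\|_{\ell^q}\lesssim\|a\|_{\ell^{q_0}}$ for all such sequences, which forces $q_0\le q$. \qed

\end{document}
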